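\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}{\,\rangle}
\newcommand{\bra}{\langle\,}

\begin{document}
\title{{\bf THREE-MESON $\tau$ DECAYS IN RESONANCE CHIRAL THEORY WITH THE ASYMPTOTIC POWERS OF QCD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\tau\to PPP\nu_\tau$ currents of Resonance Chiral Theory are usually constrained by asking that their spectral functions vanish at infinity. QCD demands more: quark counting, helicity conservation, and a definite collinear limit relative to the pion form factor. We solve these conditions at large $N_C$ and in the chiral limit, for a finite spectrum with arbitrary local vertices. With one axial-vector multiplet they contradict the Weinberg sum rules. The axial current can satisfy them if and only if there are at least $\max(2,J+1)$ axial-vector multiplets, $J$ being the highest spin coupled to two pions. With two vector and two axial-vector multiplets, and any number of scalars, the whole $V-A$ current is unique. We give it in closed form, in terms of masses and two-body couplings, together with a Lagrangian that generates it.
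\end{abstract}

\section{Three-meson decays of the $\tau$ lepton}

The aim of this work is to obtain hadronic currents for $\tau\to PPP\nu_\tau$, with $P$ a light pseudoscalar, that respect chiral symmetry and fall at high energy as fast as QCD requires. All the strong dynamics of these decays is contained in
\begin{equation}
\mathcal H_\mu=\bra P^{a_1}(p_1)P^{a_2}(p_2)P^{a_3}(p_3)|\,(\mathcal V^d_\mu-\mathcal A^d_\mu)\,|0\ket\,.
\end{equation}
We work in the chiral limit and at leading order in $1/N_C$ \cite{Nc}, where short-distance constraints are normally derived. With $Q=p_1+p_2+p_3$, the variables are
\begin{equation}
s=(p_1+p_2)^2,\quad t=(p_2+p_3)^2,\quad u=(p_1+p_3)^2,\quad x=Q^2=s+t+u\,.
\end{equation}
Only single flavour traces survive at this order, so that
\begin{equation}
\mathcal H_\mu=\sum_{\rm perm}\bra\lambda^d\lambda^{a_1}\lambda^{a_2}\lambda^{a_3}\ket
\left[N_V\,\varepsilon_{\mu\nu\rho\sigma}p_1^\nu p_2^\rho p_3^\sigma\,g(x,s,t)-N_A\,h_\mu\right],
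\end{equation}
where the sum runs over the orderings of the three mesons. Current conservation, parity and charge conjugation give $g(x,s,t)=g(x,t,s)$ and
\begin{equation}\label{h}
h_\mu=T_{\mu\nu}\,(f\,p_1^\nu+\bar f\,p_3^\nu),\qquad f=f(x,s,t),\qquad \bar f=f(x,t,s),
\end{equation}
with $T_{\mu\nu}=g_{\mu\nu}-Q_\mu Q_\nu/x$. The constants $N_A$ and $N_V$ are taken from the $O(p^2)$ chiral Lagrangian and from the Wess--Zumino--Witten (WZW) term \cite{WZW}, so that $f(0,0,0)=g(0,0,0)=1$.

These two functions describe every mode. Consider $\pi^-\pi^+\pi^-$, $\pi^-K^+K^-$ or $K^-\pi^+\pi^-$, with momenta in that order. In units of their lowest-order values, the form factors of $T(p_1-p_2)$ and $T(p_3-p_2)$ are $2f-\bar f$ and $2\bar f-f$. In the two modes with kaons the vector form factor is $g$.

Roig \cite{Roig} summarized the description of these decays in Resonance Chiral Theory (R$\chi$T) \cite{RChT}, which is worked out in Refs.~\cite{3pi,KKpi}. The couplings are restricted there by requiring that the three-meson spectral functions vanish as $x\to\infty$. Later work made the constraints of the anomalous sector mutually consistent \cite{RSC}, and added scalar and tensor exchange with a single axial-vector multiplet \cite{SS}. Heavier vector multiplets have also been included, with fitted couplings \cite{Guo,Dai}.

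The condition used in these works is weaker than what QCD predicts. For instance, with the constraints of Ref.~\cite{3pi} the amplitude for producing a transverse $\rho$ and a pion tends to a constant (see Eq.~(\ref{old})), although helicity conservation requires it to vanish. We impose instead the conditions (C1)--(C4) of Section~2 and obtain three results. Let $n_V$ and $n_A$ be the numbers of vector and axial-vector multiplets, and $J$ the highest spin of a resonance coupled to two pseudoscalars.
\begin{itemize}
\item[{\bf I.}] Given the Weinberg sum rules, a form factor $f$ satisfying the conditions exists if and only if $n_A\geq\max(2,J+1)$.
\item[{\bf II.}] For $n_A=2$ it is unique, and is given by Eq.~(\ref{sol}). It is generated by the usual R$\chi$T operators with the couplings (\ref{lam}).
\item[{\bf III.}] The form factor $g$ needs $n_V\geq2$. For $n_V=2$ it is unique, and is given by Eq.~(\ref{gsol}) provided the constant $\Delta$ defined there is nonzero.
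\end{itemize}

Difficulties with a single $a_1$ have been met before. It was known in hard-pion current algebra that a pole-dominated $a_1\rho\pi$ vertex needs subtractions \cite{hard}, and the first step in our proof of I is a multi-resonance version of that observation. The closest work in R$\chi$T is that of Pich, Rosell and Sanz-Cillero \cite{PRS}. They found that the $V\pi$ and $A\pi$ form factors give conflicting constraints in the single resonance approximation, and proposed a second pair of multiplets as the cure. They required only a $1/x$ decrease of the spectral functions, which left the enlarged form factors undetermined. To our knowledge, the sharp bound in I and the unique currents in II and III have not been obtained before.

\section{Theoretical framework: Resonance Chiral Theory and QCD asymptotics}

We keep a finite number of nonets, in the spirit of the minimal hadronic approximation \cite{MHA}. In the conventions of Ref.~\cite{RChT} they are:
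\begin{itemize}
\item vectors $V_n$, with squared masses $m_n$ and couplings $F_n$, $G_n$;
\item axial-vectors $A_i$, with squared masses $\mu_i$ and couplings $F_{A_i}$;
\item possibly scalars $S_j$, with squared masses $\sigma_j$ and couplings $c_{d,j}$, and resonances of higher spin.
\end{itemize}
The masses are assumed distinct, and the listed couplings, defined on shell, are assumed nonzero. Any local chirally invariant vertex is allowed, with any number of derivatives. We write
\begin{equation}
c_n=\frac{F_nG_n}{F^2},\quad \gamma_n=\frac{G_n^2}{F^2},\quad \delta_j=\frac{2c_{d,j}^2}{F^2},\quad \Pi(x)=\prod_i(\mu_i-x)\,.
\end{equation}
The standard two-body constraints are assumed throughout. The pion form factor vanishes at infinity,
\begin{equation}\label{VFF}
F_\pi(s)=\sum_n\frac{c_nm_n}{m_n-s},\qquad \sum_nc_n=1,\qquad K\equiv\sum_nc_nm_n\,,
\end{equation}
and the Weinberg sum rules \cite{WSR} hold:
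\begin{equation}\label{WSR}
\sum_nF_n^2-\sum_iF_{A_i}^2=F^2,\qquad \sum_nF_n^2m_n=\sum_iF_{A_i}^2\mu_i\,.
\end{equation}

\subsection{The conditions}

\paragraph{(C1) Poles.} A flavour-ordered tree diagram has a simple pole in $s$ or in $t$, never in both, and none in $u$. Hence
\begin{equation}\label{poles}
f=\sum_R\left[\frac{r_R(x,t)}{M_R^2-s}+\frac{\bar r_R(x,s)}{M_R^2-t}\right]+q(x,s,t)\,.
\end{equation}
Here $R$ runs over the resonances coupled to $PP$, and $r_R$, $\bar r_R$, $q$ are polynomials divided by $\Pi(x)$. The residues of $f$ and $\bar f$ at $s=M_R^2$ are $r_R(x,t)$ and $\bar r_R(x,t)$. Residues factorize into the on-shell vertices of the exchanged particles. The function $g$ has the same form, with $\bar r_R=r_R$ and with $\Pi$ replaced by $\Pi_V(x)=\prod_n(m_n-x)$.

\paragraph{(C2) Chiral Ward identities.} When $p_3\to0$, current algebra reduces the axial matrix element to the vector form factor of the remaining pair:
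\begin{equation}\label{soft}
f(s,s,0)=F_\pi(s)\,.
\end{equation}
Taking the residue at $s=M_R^2$ gives
\begin{equation}\label{softres}
r_R(M_R^2,0)=c_nm_n\ \ \mbox{if }R=V_n\,,\qquad r_R(M_R^2,0)=0\ \ \mbox{otherwise.}
\end{equation}
The pole of $T_{\mu\nu}$ at $x=0$ is the Goldstone pole. Its residue is proportional to the ordered $PP\to PP$ amplitude, $M(s,t)=t f(0,s,t)+s f(0,t,s)$, which starts as $s+t$. The residues of $M$ at $s=M_R^2$ are fixed by the two-body couplings:
\begin{equation}\label{pion}
t\,r_R(0,t)+M_R^2\,\bar r_R(0,t)=
\begin{cases}
\gamma_nm_n(m_n+2t), & R=V_n,\\
\delta_j\sigma_j^2, & R=S_j,\\
\kappa_RP_\ell(1+2t/M_R^2), & \mbox{spin }\ell\geq2,
\end{cases}
\end{equation}
where $P_\ell$ is a Legendre polynomial and $\kappa_R\neq0$.

\paragraph{(C3) Counting rules.} At fixed angles, that is, for $x\to\infty$ with $s/x$ and $t/x$ fixed, a three-meson matrix element falls as $Q^{-3}$ \cite{BL}. This means
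\begin{equation}\label{fixed}
f=O(x^{-2}),\qquad g=O(x^{-3})\,.
\end{equation}
The collinear limit is $x\to\infty$ with $s$ and $\zeta=t/(x-s)$ fixed. The variable $\zeta$ is the light-cone fraction of $p_2$ in the pair $(12)$. Let $k=p_1-p_2$, and let $k_\perp$ be its part orthogonal to $Q$ and $p_3$. Then
\begin{equation}\label{hel}
h=\frac f2\,k_\perp+L\;Tp_3,\qquad L=\bar f-\frac f2\left[1+(1-2\zeta)\frac{x+s}{x-s}\right].
\end{equation}
The first term produces the pair with helicity $\pm1$ and the second with helicity $0$. The vector current produces only helicity $\pm1$. In this limit $k_\perp$, $Tp_3$ and $\varepsilon_{\mu\nu\rho\sigma}p_1^\nu p_2^\rho p_3^\sigma$ have sizes $Q^0$, $Q$ and $Q^2$. In QCD the helicity-0 amplitude falls as $1/Q$, and the others as $1/Q^2$ \cite{BL,HHC}. Therefore
\begin{equation}\label{coll}
f,\ \bar f=O(x^{-1}),\qquad g=O(x^{-2})\,.
\end{equation}
For rational functions, Eq.~(\ref{coll}) follows as soon as the helicity amplitudes tend to zero. Logarithmic corrections to the counting play no role.

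\paragraph{(C4) Leading twist.} In the collinear limit the helicity-0 amplitude is a convolution of a hard kernel with a one-meson and a two-meson distribution amplitude \cite{BL,GDA,Pol}. Massless quarks conserve chirality, so the kernel is the one that gives $F_\pi(x)$. Two-gluon contributions carry an extra flavour trace and drop out at large $N_C$. Under evolution the two distributions tend to $6y(1-y)$ and $6y(1-y)(2\zeta-1)F_\pi(s)$ \cite{Pol}.

It follows that $L/F_\pi(x)$ tends to a constant times $(2\zeta-1)F_\pi(s)$. The coupling $\alpha_s$ cancels in this ratio. The constant is fixed at $s=0$, $\zeta=1$, where $p_1$ is soft and the two-meson distribution reduces to the one-meson distribution \cite{Pol}. At that point $L=f(x,x,0)=F_\pi(x)$, so the constant is 1. Since $xF_\pi(x)\to-K$, the condition reads
\begin{equation}\label{twist}
\lim_{x\to\infty}x\left[\bar f-(1-\zeta)f\right]=-K\,(2\zeta-1)\,F_\pi(s)\,.
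\end{equation}

Conditions (C3) and (C4) are our input from perturbative QCD, and imposing them on a truncated spectrum is the usual approximation of R$\chi$T. The rest of the derivation is exact.

\subsection{Reduction to algebra}

By the degree of $r_R$, $\bar r_R$ or $q$ we mean the total degree of its numerator. Condition (C3) is equivalent to
\begin{equation}\label{deg}
\begin{array}{lll}
\deg r_R,\ \deg\bar r_R\leq n_A-1,&\quad\deg q\leq n_A-2&\quad\mbox{for }f,\\[2pt]
\deg r_R\leq n_V-2,&\quad\deg q\leq n_V-3&\quad\mbox{for }g,
\end{array}
\end{equation}
where a negative degree means that the function vanishes.

To see this, set $t=\zeta(x-s)$ and bring $f$ to a common denominator. Eq.~(\ref{coll}) says that the coefficients of the highest powers of $x$ in the numerator vanish. They are polynomials in $s$ and $\zeta$, so they vanish at $s=M_R^2$ as well. Hence $r_R(x,\zeta(x-M_R^2))=O(1/x)$, and the same holds for $\bar r_R$. A polynomial of total degree $d$ grows as $x^d$ along a generic line, which gives the bound on the residues. The pole terms in Eq.~(\ref{poles}) are then $O(x^{-2})$ at fixed angles, and Eq.~(\ref{fixed}) gives the bound on $q$. The converse follows by inspection of Eq.~(\ref{poles}). The argument for $g$ is the same, with one more power of $x$.

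When Eq.~(\ref{deg}) holds, only the poles in $s$ contribute to Eq.~(\ref{twist}). Condition (C4) thus becomes, with $t=\zeta x$,
\begin{equation}\label{twistres}
\lim_{x\to\infty}x\left[\bar r_R-(1-\zeta)r_R\right]=
\begin{cases}-Kc_nm_n(2\zeta-1),&R=V_n,\\ 0,&\mbox{otherwise.}\end{cases}
\end{equation}

\section{The axial-vector current}

\subsection{How many multiplets are needed}

If $n_A=0$, Eq.~(\ref{deg}) makes all the residues vanish, which contradicts Eq.~(\ref{pion}).

Let $n_A=1$. Then $r_{V_n}=\alpha_n/(\mu_1-x)$ with constant $\alpha_n$, and $\bar r_{V_n}$ does not depend on $t$. The term linear in $t$ in Eq.~(\ref{pion}) gives $\alpha_n=2\gamma_nm_n\mu_1$. Eq.~(\ref{softres}) gives $\alpha_n=c_nm_n(\mu_1-m_n)$. Therefore
\begin{equation}\label{clash}
2G_n\,\mu_1=F_n\,(\mu_1-m_n)\qquad\mbox{for every }n\,.
\end{equation}
Multiply by $F_n$ and sum over $n$. The left side becomes $2F^2\mu_1$ by Eq.~(\ref{VFF}), and the right side becomes $F^2\mu_1$ by Eq.~(\ref{WSR}). This is a contradiction, so $n_A\geq2$.

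Neither (C4) nor Eq.~(\ref{fixed}) was used here. With a single $a_1$ multiplet, therefore, the $V_n\pi$ helicity amplitudes cannot all vanish at infinity, whichever operators and other resonances are added.

Now let $R$ have spin $J\geq2$. The right side of Eq.~(\ref{pion}) has degree $J$ in $t$, and the left side has degree at most $n_A$. Thus $J\leq n_A$. If $J=n_A$, the numerator of $r_R$ must contain $t^{n_A-1}$. The limit in Eq.~(\ref{twistres}) then contains $\zeta^{n_A}$, which $\bar r_R$ cannot cancel. Hence $n_A\geq J+1$. This proves the necessity in I.

\subsection{Uniqueness for two multiplets}

Let $n_A=2$, and take two solutions with the same masses and two-body couplings. By Eq.~(\ref{deg}), the residues of their difference at $s=M_R^2$ are
\begin{equation}
r_R=\frac{\alpha_0+\alpha_1x+\alpha_2t}{\Pi(x)},\qquad
\bar r_R=\frac{\beta_0+\beta_1x+\beta_2t}{\Pi(x)}\,.
\end{equation}
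They obey the homogeneous versions of the three residue conditions:
\begin{itemize}
\item Eq.~(\ref{pion}) gives $\alpha_2=\beta_0=0$ and $\alpha_0=-M_R^2\beta_2$.
\item Eq.~(\ref{twistres}) then gives $\beta_1=\alpha_1$ and $\beta_2=-\alpha_1$, so $\alpha_0=M_R^2\alpha_1$.
\item Eq.~(\ref{softres}) gives $\alpha_0=-M_R^2\alpha_1$.
\end{itemize}
All six coefficients therefore vanish. The difference reduces to $q$, which is a constant divided by $\Pi(x)$. That constant is zero because both solutions equal 1 at the origin.

\subsection{The solution and its Lagrangian}

For $n_A=2$ only spins 0 and 1 can be exchanged in $s$ and $t$. We take the Lagrangian of Ref.~\cite{3pi}, with one copy of its $VAP$ operators for each pair $(A_i,V_n)$. In the chiral limit these enter through two combinations of couplings, $\lambda'_{in}$ and $\lambda''_{in}$. For the scalars we add, as in Ref.~\cite{SS}, the terms $c_{d,j}\bra S_ju_\mu u^\mu\ket$ and $\lambda^S_{ij}\bra\{\nabla_\mu S_j,A_i^{\mu\nu}\}u_\nu\ket$.

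Each diagram contains at most one axial-vector propagator and at most one vector or scalar propagator, so the published amplitudes add. They are Eq.~(8) of arXiv:0911.4436 \cite{3pi}, which gives $2f-\bar f$, and Eqs.~(3.9), (3.11) and (3.13) of Ref.~\cite{SS}. For massless pions they read, in our notation,
\begin{align}
f=1&+\sum_n\left[\frac{c_ns+2(x-s)(e_n+s\,\xi_n)}{m_n-s}+\frac{\frac12c_nt+2u\,e_n+2st\,\xi_n}{m_n-t}\right]\nonumber\\
&+\sum_j\frac{\delta_j\,w_j\,t}{\sigma_j-t}\,,\label{fL}
\end{align}
where
\begin{align}
\xi_n&=\frac{G_n}{\sqrt2F^2}\sum_i\frac{F_{A_i}\lambda'_{in}}{\mu_i-x}\,,\qquad
e_n=\frac{c_n-2\gamma_n}{4}-\frac{G_n}{\sqrt2F^2}\sum_i\frac{F_{A_i}\lambda''_{in}\,x}{\mu_i-x}\,,\nonumber\\
w_j&=1+\frac1{\sqrt2\,c_{d,j}}\sum_i\frac{F_{A_i}\lambda^S_{ij}\,x}{\mu_i-x}\,.
\end{align}
Conditions (C1) and (C2) hold for any values of the $\lambda$'s. In particular, setting $x=s$ and $t=u=0$ gives Eq.~(\ref{soft}), and setting $x=0$ gives
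\begin{equation}\label{pipi}
M(s,t)=s+t+\Big[\sum_n\frac{\gamma_n\,s(s+2t)}{m_n-s}+\sum_j\frac{\delta_j\,s^2}{\sigma_j-s}+(s\leftrightarrow t)\Big].
\end{equation}

We now choose
\begin{align}
\lambda'_{1n}&=\frac{F_n\,(\mu_2-m_n-2K)}{2\sqrt2\,F_{A_1}(\mu_2-\mu_1)}\,,\qquad
\lambda''_{1n}=\frac{(2G_n-F_n)\,\mu_2+F_nm_n}{2\sqrt2\,F_{A_1}(\mu_2-\mu_1)}\,,\nonumber\\
\lambda^S_{1j}&=\frac{\sqrt2\,c_{d,j}\,\mu_2}{F_{A_1}(\mu_2-\mu_1)}\,,\label{lam}
\end{align}
and the same expressions with $A_1\leftrightarrow A_2$. Summing over $i$ gives $w_j=\mu_1\mu_2/\Pi$ and
\begin{equation}\label{exi}
\xi_n=\frac{c_n(\mu_1+\mu_2-m_n-2K-x)}{4\,\Pi}\,,\qquad
e_n=\frac{(c_n-2\gamma_n)\mu_1\mu_2-c_nm_nx}{4\,\Pi}\,.
\end{equation}

Next we decompose Eq.~(\ref{fL}) into partial fractions in $s$ and $t$, using $u=x-s-t$. The vector residues are $r_{V_n}=2a_n/\Pi$ and $\bar r_{V_n}=[a_n+b_n(x-m_n-2t)]/\Pi$, with
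\begin{equation}
\frac{a_n}{\Pi}=\frac{c_nm_n}2+(x-m_n)(e_n+m_n\xi_n),\qquad \frac{b_n}\Pi=e_n-m_n\xi_n\,.
\end{equation}
The remainder does not depend on $s$ or $t$:
\begin{equation}
q=1+\sum_n\left[-\tfrac32c_n+4e_n-2(x-m_n)\xi_n\right]-\sum_j\delta_jw_j\,.
\end{equation}
When Eq.~(\ref{exi}) is inserted, the $x^2$ term of $\Pi q$ cancels because $\sum c_n=1$. The term linear in $x$ cancels because $\sum c_nm_n=K$. The result is
\begin{align}
f=\frac1{\Pi(x)}\bigg\{&\sum_n\left[\frac{2a_n(x)}{m_n-s}+\frac{a_n(x)+b_n(x-m_n-2s)}{m_n-t}\right]\nonumber\\
&+\mu_1\mu_2\sum_j\frac{\delta_j\sigma_j}{\sigma_j-t}+C\bigg\},\label{sol}
\end{align}
where
\begin{align}
b_n&=\tfrac14\left[c_n\Pi(m_n)+2c_nm_nK-2\gamma_n\mu_1\mu_2\right],\nonumber\\
a_n(x)&=\tfrac12c_nm_n\Pi(m_n)+(x-m_n)(b_n-c_nm_nK)\,,\label{ab}\\
C&=\mu_1\mu_2\Big(\tfrac12-2\sum_n\gamma_n-\sum_j\delta_j\Big)+\tfrac12K(\mu_1+\mu_2-2K)-\tfrac12\sum_nc_nm_n^2\,.\nonumber
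\end{align}

The numerators of the residues are at most linear and $C$ is constant, so Eq.~(\ref{deg}) holds. The scalar residues are $O(x^{-2})$. For $V_n$, the left side of Eq.~(\ref{twistres}) is
\begin{equation}
(2\zeta-1)(b_n-c_nm_nK)+(1-2\zeta)\,b_n=-Kc_nm_n(2\zeta-1)\,,
\end{equation}
as required. This completes the proof of II.

The Weinberg sum rules now only determine $F_{A_1}^2$ and $F_{A_2}^2$, which do not appear in Eq.~(\ref{sol}). They are easily satisfied with positive values. An example is $m_1:\mu_1:m_2:\mu_2=1:2:3:4$ with $(F_1^2,F_2^2,F_{A_1}^2,F_{A_2}^2)=(2,1,\frac32,\frac12)F^2$.

\subsection{Higher spins}

It remains to prove sufficiency in I, which we do at the level of the form factor. Let $n_A\geq\max(2,J+1)$, and start from Eq.~(\ref{sol}) built with any two of the axial-vector multiplets.

Consider a resonance of spin $\ell\geq2$ and mass $M_R$. Put $\rho=(x-M_R^2)/2$ and $z=1-t/\rho$. A production vertex $T^{\mu\nu}\epsilon^*_{\nu\alpha_2\dots\alpha_\ell}\,p_3^{\alpha_2}\cdots p_3^{\alpha_\ell}/\Pi(x)$, followed by the decay into $PP$, gives the residues
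\begin{equation}
r_R=\frac{2N\rho^{\ell-1}P'_\ell(z)}{\Pi(x)},\qquad
\bar r_R=\frac{r_R}2+\frac{N\rho^{\ell-2}(\rho+M_R^2)P'_{\ell-1}(z)}{\Pi(x)}\,.
\end{equation}
Here $\Pi$ includes all $n_A$ multiplets. The numerators are polynomials in $x$ and $t$ of degree $\ell-1\leq n_A-2$, so Eqs.~(\ref{deg}) and (\ref{twistres}) hold. At $x=0$ one has $\rho=-M_R^2/2$, and the identity $zP'_\ell-P'_{\ell-1}=\ell P_\ell$ gives Eq.~(\ref{pion}) for a suitable $N$. Moreover $r_R(x,0)$ vanishes at $x=M_R^2$.

Let $\varphi(x,s,t)$ be the corresponding pair of pole terms in Eq.~(\ref{poles}). By the last remark, $\varphi(x,x,0)$ is a polynomial of degree at most $n_A-2$ divided by $\Pi$. Adding $\varphi(x,s,t)-\varphi(x,x,0)$ to $f$ therefore preserves Eq.~(\ref{soft}) and all the other conditions. Doing this for each such resonance completes the proof of I.

\section{The vector current}

For $n_V=1$, Eq.~(\ref{deg}) gives $g=0$, which contradicts the anomaly. For $n_V=2$ it gives $q=0$ and residues that are constants divided by $\Pi_V(x)$. A spin-$\ell$ residue of $g$ is proportional to $P'_\ell(z)$, so only vectors are exchanged. Hence
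\begin{equation}\label{gform}
g=\frac{m_1m_2}{2\,\Pi_V(x)}\sum_{n=1,2}\omega_n\left[\frac{m_n}{m_n-s}+\frac{m_n}{m_n-t}\right],\qquad\omega_1+\omega_2=1\,.
\end{equation}

The remaining parameter is fixed by factorization. Write
\begin{equation}
\frac{m_1m_2}{\Pi_V(x)}=\sum_l\frac{d_lm_l}{m_l-x}\,,\qquad d_1=\frac{m_2}{m_2-m_1},\quad d_2=\frac{m_1}{m_1-m_2}\,.
\end{equation}
The double residue of $g$ at $x=m_l$, $s=m_n$ is $\frac12d_l\omega_nm_lm_n$. It must be proportional to the product of three on-shell vertices: $F_l\sqrt{m_l}$ for the current, $G_n\sqrt{m_n}$ for the decay, and the $V_lV_nP$ coupling. By charge conjugation the last one multiplies $\bra\{V_l,V_n\}P\ket$, and it is symmetric in $l$ and $n$. Thus
\begin{equation}\label{sym}
\frac{d_1\omega_2}{F_1G_2}=\frac{d_2\omega_1}{F_2G_1}\,.
\end{equation}
Let $\Delta=m_2G_1F_2-m_1G_2F_1$. If $\Delta=0$, Eq.~(\ref{sym}) is incompatible with $\omega_1+\omega_2=1$. Otherwise it has exactly one solution,
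\begin{equation}\label{gsol}
g=\frac{m_1^2m_2^2}{2\Delta\,(m_1-x)(m_2-x)}\left[\frac{G_1F_2}{m_1-s}-\frac{G_2F_1}{m_2-s}+(s\to t)\right].
\end{equation}

This form factor also comes from a chiral Lagrangian. In the antisymmetric tensor formalism, put $W_n^\mu=\nabla_\nu V_n^{\nu\mu}$. The divergence of the equation of motion shows that, at tree level, the external source induces $W_n\propto F_n\,x/(m_n-x)$. A meson pair induces $W_n\propto G_n\,s\,k/(m_n-s)$. Define
\begin{equation}
X_l=\frac{x}{m_l-x}\,,\qquad Y_n=\frac{s}{m_n-s}+\frac t{m_n-t}\,.
\end{equation}
Up to nonzero constants, the following operators contribute to $g$ as shown:
\begin{equation}
\begin{array}{lcl}
i\,\varepsilon_{\mu\nu\rho\sigma}\bra W_l^\mu u^\nu u^\rho u^\sigma\ket&\longrightarrow&F_lX_l\,,\\[2pt]
\varepsilon_{\mu\nu\rho\sigma}\bra\{W_n^\mu,f_+^{\nu\rho}\}u^\sigma\ket&\longrightarrow&G_nY_n\,,\\[2pt]
\varepsilon_{\mu\nu\rho\sigma}\bra\{W_l^\mu,\nabla^\nu W_n^\rho\}u^\sigma\ket&\longrightarrow&F_lG_nX_lY_n+F_nG_lX_nY_l\,.
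\end{array}
\end{equation}
They do not contribute to $f$. Eq.~(\ref{gform}) can be written as
\begin{equation}
g=\Big(1+\sum_ld_lX_l\Big)\Big(1+\tfrac12\sum_n\omega_nY_n\Big).
\end{equation}
On expanding the product, the constant is the WZW term and the linear terms come from the first two operators. The bilinear terms come from the third operator precisely when Eq.~(\ref{sym}) holds. This proves III.

\section{Phenomenology}

The smallest admissible spectrum contains the multiplets of $\rho(770)$, $\rho(1450)$, $a_1(1260)$ and a second $a_1$, naturally the $a_1(1640)$. Scalars may be added freely. Eqs.~(\ref{sol}) and (\ref{gsol}) then give all the three-meson modes in terms of masses and the two-body couplings $F_n$, $G_n$ and $c_{d,j}$. No coupling specific to three-meson production is left free. Including the $f_2(1270)$, as in Ref.~\cite{SS}, requires a third axial-vector multiplet.

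The earlier constraints are a limit of Eq.~(\ref{lam}). For one vector multiplet and $\mu_2\to\infty$ at fixed $F_{A_1}\equiv F_A$, it becomes
\begin{equation}
\lambda'=\frac{F_V}{2\sqrt2F_A},\qquad\lambda''=\frac{2G_V-F_V}{2\sqrt2F_A},\qquad F_A\lambda^S=\sqrt2\,c_d\,,
\end{equation}
in agreement with Refs.~\cite{3pi,SS}. With these values, no scalars, and the single-multiplet Weinberg sum rules, Eq.~(\ref{fL}) has the collinear limit
\begin{equation}\label{old}
f\longrightarrow\frac{M_A^2-M_V^2}{2\,(M_V^2-s)}\,.
\end{equation}
The $\rho\pi$ contribution to the axial spectral function then falls as $1/Q^2$. With Eq.~(\ref{sol}) it falls as $1/Q^4$, like the two-pion contribution to the vector one. With Eq.~(\ref{gsol}) the $VP$ contributions to the vector spectral function fall as $1/Q^6$.

The change is not confined to asymptotic energies. For one vector multiplet, $F_A\lambda'$ is multiplied by $(\mu_2-3m_1)/(\mu_2-\mu_1)$. This factor is about $0.76$ for masses of $0.775$, $1.23$ and $1.655$~GeV. The helicity structure of $A_i\to V_nP$ is also predicted. From Eq.~(\ref{hel}), the ratio of the longitudinal to the transverse amplitude, normalized to 1 for a pure $S$ wave, is
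\begin{equation}
\frac{H_0}{H_1}=\frac1{2\sqrt{\mu_im_n}}\left[\mu_i+m_n-(\mu_i-m_n)^2\frac{b_n}{a_n(\mu_i)}\right].
\end{equation}
Uniqueness has a consequence for meson scattering too. For $n_A=2$ the amplitude must be Eq.~(\ref{pipi}), with no additional contact term at any chiral order, although no bound on its high-energy growth was assumed.

We have not compared these currents with data. A fit needs meson masses and resonance widths, which can be introduced as in Refs.~\cite{3pi,KKpi}. It also needs the couplings that multiply quark masses, which our conditions do not fix. An independent analysis of $\tau\to3\pi\nu_\tau$ spectra has found a clear improvement on including the $a_1(1640)$ \cite{VL}. Finally, we have not imposed the operator product expansion of three-point Green functions \cite{VAP,RSC}, nor constraints from other final states. A finite spectrum cannot in general satisfy all such conditions at once \cite{BGLP}, and our results concern the three-meson currents only.

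\end{document}
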